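\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Id}{\mathbb I}
\newcommand{\bS}{\mathbb S}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Dv}{\cD_{\rm vis}}
\newcommand{\Dd}{\cD_{\rm drag}}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Unconditional relaxation]{Unconditional exponential relaxation for a compressible kinetic--fluid system with degenerate viscosity}
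\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a Vlasov or Vlasov--Fokker--Planck equation on $\T^d$, coupled by a locally averaged Brinkman force to a compressible fluid with Bresch--Desjardins viscosity $\rho^\alpha$ and pressure $\rho^\gamma$. For $d\le2$ we prove exponential relaxation for all $\gamma>1$ and all $\alpha>0$ with $\alpha\ge1-\frac1d$. The constants depend only on energy and entropy bounds, and vacuum is allowed when $\alpha>\frac12$. Global weak solutions to which this applies are constructed for $\alpha<2\gamma$. Choi and Shvydkoy had treated $\alpha\le\frac12$, $\gamma=\alpha+1$. The main tool is a multiscale Morawetz estimate for the kinetic energy carried by regions of near vacuum. In arbitrary dimension we remove the Muckenhoupt hypothesis from the known conditional theorem, and we show that the low-dimensional theory cannot extend to $d\ge3$ when $\alpha>\gamma$.
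\end{abstract}

\maketitle

\section{Introduction}

A spray is often modeled by a kinetic equation for the droplets and the Navier--Stokes equations for the surrounding gas, with a drag force between them. Drag and viscosity should bring both phases to a common velocity. If the viscosity vanishes with the density, however, a portion of gas enclosed by vacuum can move without dissipating energy. Quantitative relaxation results therefore usually assume or prove that the density stays away from zero in some sense. We show that in one and two dimensions this is unnecessary.

\subsection{The model}
We study the system introduced by Choi and Shvydkoy \cite{CS} on $\T^d=\R^d/\mathbb Z^d$:
\begin{equation}\label{sys}
\begin{aligned}
&\pa_tf+v\cdot\nabla_xf=\rho_\e\nabla_v\cdot\big(\sigma\nabla_vf+(v-u_\e^\e)f\big),\\
&\pa_t\rho+\nabla\cdot(\rho u)=0,\\
&\pa_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla\rho^\gamma=\nabla\cdot\bS+\rho F_\e .
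\end{aligned}
\end{equation}
Here $g_\e=\theta_\e*g$ for a fixed smooth, even, strictly positive $\theta_\e$ of mass one, and
\[
u_\e^\e=\frac{(\rho u)_\e}{\rho_\e},\qquad F=\int_{\R^d}(v-u_\e^\e)f\,{\rm d}v,\qquad
\bS=2\rho^\alpha Du+2(\alpha-1)\rho^\alpha(\nabla\cdot u)\Id .
\]
We write $Du$, $Au$ and $D^0u$ for the symmetric, antisymmetric and symmetric trace-free parts of $\nabla u$. Throughout,
\[
\sigma\ge0,\qquad\gamma>1,\qquad\alpha>0,\qquad\alpha\ge1-\tfrac1d .
\]
The last condition says that the viscous dissipation is nonnegative. Unlabeled integrals $\int$ and $\iint$ are over $\T^d$ and $\T^d\times\R^d$. We let $\|\cdot\|_q$ be the norm of $L^q(\T^d)$ and $\av g=\int g$.

Both phases have mass one. The total momentum $\iint vf+\int\rho u$ is conserved and \eqref{sys} is Galilean invariant, so \emph{we work in the frame where the total momentum is zero}.

\subsection{Main results}
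For $\sigma>0$ let $\mu$ be the centered Maxwellian of temperature $\sigma$ and $H=\sigma\iint f\log(f/\mu)$. For $\sigma=0$ let $H=\frac12\iint|v|^2f$; in this case $f$ may be a measure. Set
\[
K=\int\rho|u|^2,\qquad P=\int\pi(\rho),\qquad\pi(r)=\frac{r^\gamma-\gamma r+\gamma-1}{\gamma-1},\qquad \cE=H+\tfrac12K+P .
\]
Regular solutions satisfy $\ddt\cE+\cD=0$, where $\cD=\Dv+\Dd$ and
\[
\Dv=2\int\rho^\alpha\Big(|D^0u|^2+\big(\alpha-1+\tfrac1d\big)|\nabla\cdot u|^2\Big),\qquad
\Dd=\iint\frac{\rho_\e}f\,|\sigma\nabla_vf+(v-u_\e^\e)f|^2 .
\]
In our frame $\cE$ is the modulated energy of \cite{CS}. It controls $\|\rho-1\|_1^2$, the momenta of both phases, and $\|f-\mu\|_{L^1}^2$ when $\sigma>0$. Exponential decay of $\cE$ thus gives all the relaxation estimates of \cite[Theorem 1.1]{CS}.

\subsubsection{Conditional relaxation}
\begin{theorem}[Any dimension]\label{T1}
Let $\alpha<\gamma$, and let $(f,\rho,u)$ be a regular solution with $\cE(0)<\infty$. Suppose that
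\begin{equation}\label{mom}
\sup_{t}\int(\rho^p+\rho^{-s})\le M\qquad\text{for some }p>1,\ s>\alpha\text{ with }\ \frac1p+\frac\alpha s<\frac2d .
\end{equation}
Then $\cE(t)\le C\cE(0)e^{-\lambda t}$, where $C,\lambda>0$ depend only on $M,p,s$ and the parameters of \eqref{sys}.
\end{theorem}

\begin{remark}
The hypotheses of \cite[Theorem 1.1]{CS} imply \eqref{mom}; for $d\ge2$ they give $\frac2p+\frac\alpha s\le\frac2d$. That theorem also requires $\alpha\le\gamma-1$ and a uniform $\mathcal A_2$ bound on $\rho^\alpha$. If $\gamma>\frac d2$ we may take $p=\gamma$, and only the negative moment remains as a hypothesis.
\end{remark}

\subsubsection{Weak solutions and unconditional relaxation}
Let $\phi'(\rho)=2\alpha\rho^{\alpha-2}$ and $k=\frac12(\alpha+\gamma-1)$. The Bresch--Desjardins (BD) entropy controls
\[
\cB=\int\rho|\nabla\phi(\rho)|^2\qquad\text{and}\qquad\cG=\int\big(\rho^\alpha|\nabla u|^2+|\nabla\rho^k|^2\big)+\Dd .
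\]
As usual, $\cB$ is read as a multiple of $\|\nabla\rho^{\alpha-1/2}\|_2^2$, or as $\|\nabla\log\rho\|_2^2$ if $\alpha=\frac12$.

Fix $\beta\in C_c^\infty((\frac14,4);[0,1])$ equal to $1$ on $[\frac12,2]$. Fix a radially nonincreasing $\varphi\in C_c^\infty(B_2)$ equal to $1$ on the unit ball $B_1\subset\R^d$. For $V\ge1$ put
\[
\varphi_V=\varphi(\cdot/V),\qquad\chi_V=\beta(\rho)\varphi_V(u),
\]
and write $\varphi_V'$ for the gradient of $\varphi_V$.

\begin{definition}\label{D}
A triple $(f,\rho,u)$ is an \emph{admissible solution} on $[0,t_*)$, $t_*\le\infty$, with bound $M$ if the following hold.
\begin{enumerate}
\item[(i)] We have $f,\rho\ge0$, and \eqref{sys} holds in distributions with its initial data. The fields $u$ and $\nabla u$ are defined on $\{\rho>0\}$, extended by zero, and satisfy $\nabla(b(\rho)u)=b(\rho)\nabla u+u\otimes\nabla b(\rho)$ for $b\in C_c^\infty(0,\infty)$. If $\alpha\le\frac12$, then $\rho>0$ a.e.\ and $u\in L^1_{\rm loc}W^{1,1}$.
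\item[(ii)] $\cE(t_1)+\int_{t_0}^{t_1}\cD\le\cE(t_0)$ for $t_0=0$ and a.e.\ $t_0>0$, and for a.e.\ $t_1>t_0$.
\item[(iii)] $\cE(0)+\operatorname{ess\,sup}_t\cB+\int_0^{t_*}\cG\le M$.
\item[(iv)] For every smooth $b$ that vanishes near $0$ and is constant near $\infty$,
\[
\pa_tb(\rho)+\nabla\cdot(b(\rho)u)=(b(\rho)-\rho b'(\rho))\nabla\cdot u,\qquad b(\rho)|_{t=0}=b(\rho_0).
\]
\item[(v)] If $d=2$ and $\alpha>\frac12$, then for every $V\ge1$ there is a space-time measure $R_V$, of total variation at most $M/V$, such that
\begin{multline}\label{ren}
\pa_t\chi_V+u\cdot\nabla\chi_V+\rho\beta'(\rho)\varphi_V(u)\nabla\cdot u\\
=\nabla\cdot\Big(\frac{\beta(\rho)}\rho\bS\varphi_V'(u)\Big)+\frac{\beta(\rho)}\rho(\rho F_\e-\nabla\rho^\gamma)\cdot\varphi_V'(u)+R_V .
\end{multline}
\end{enumerate}
\end{definition}

Conditions (iv) and (v) are chain rules away from vacuum. The latter is a localized version of the renormalization in velocity of \cite{LV,BVY}.

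\begin{theorem}[Unconditional relaxation]\label{T2}
Let $d\le2$. Every admissible solution satisfies
\[
\cE(t)\le Ce^{-\lambda t}\qquad\text{for a.e. }t<t_*,
\]
where $C,\lambda>0$ depend only on $M$ and the parameters of \eqref{sys}. Every regular solution with positive density is admissible on its lifespan, with $M$ depending only on the parameters and on a bound for $\cE(0)+\cB(0)$.
\end{theorem}

\begin{theorem}[Existence]\label{T3}
Let $d\le2$ and $\alpha<2\gamma$. All data with $\cE(0)+\cB(0)<\infty$ generate a global admissible solution, with $M$ depending only on the parameters and on a bound for $\cE(0)+\cB(0)$. In particular, this solution relaxes exponentially.
\end{theorem}

\begin{remark}
Existence and relaxation are proved in \cite[Theorem 1.2]{CS} for $d=1$, $\alpha\le\frac12$, $\gamma=\alpha+1$, and for the single point $(d,\alpha,\gamma)=(2,\frac12,\frac32)$. Vacuum is excluded in these cases. For $\sigma>0$, relaxation is obtained there only for $f_0$ in a weighted $L^2$ space, whereas we need only finite entropy.
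\end{remark}

\begin{remark}
The proofs remain valid with the particles deleted. For $d=2$, $\alpha=1$, $\gamma=2$ they give exponentially relaxing weak solutions of the viscous shallow water equations for large data, without friction, capillarity or symmetry.
\end{remark}

\subsubsection{Higher dimensions}
One would like Theorems \ref{T2} and \ref{T3} to hold also for $d=3$. This fails in part of the range.

\begin{proposition}\label{P4}
Let $d\ge3$ and $\alpha>\gamma$. There are $c,N>0$ and, for large $\Lambda$, data with $u_0=0$, $H(0)=0$ and smooth $\rho_0\ge\frac12$, with the following properties. First, $\cE(0)+\cB(0)\to0$ as $\Lambda\to\infty$. Second, every solution satisfying \textup{(i), (ii), (iv)} obeys
\[
\cE(t)\ge c\Lambda^{-N}\qquad\text{for a.e. }t<\min(t_*,c\Lambda^{\alpha-\gamma}).
\]
\end{proposition}

Hence these data cannot all generate global solutions that decay exponentially with uniform constants. We leave two questions open: unconditional relaxation for $d\ge3$ with $\alpha\le\gamma$, and existence for $\alpha\ge2\gamma$.

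\subsection{Related works}
The closest earlier work is \cite{CS}, from which we take the model, the energy and BD identities, and the idea of pairing the energy with an elliptic corrector. One-dimensional kinetic--fluid systems with pointwise drag are studied in \cite{LS1,LS2}.

For the fluid alone, the entropy is due to Bresch and Desjardins \cite{BD}. Stability of weak solutions was proved in \cite{MV}, and existence in \cite{VY,LX,LV,BVY}. In one dimension vacuum disappears in finite time \cite{LLX}. Large-time results under spherical or axial symmetry appear in \cite{LL,HLM}, and exponential decay in the presence of capillarity and linear friction in \cite{BGLV}.

For the stress $\rho\nabla u$, Liang \cite{Lia} states exponential decay for $d=2,3$, as a consequence of eventual pointwise bounds on $\rho$. Those bounds are obtained by interchanging the limits $t\to\infty$ and $p\to\infty$ in an $L^p$ estimate (see (3.19)--(3.20) there), a step we were unable to justify. We do not use it, and we make no claim that vacuum disappears.

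Our treatment of the kinetic entropy rests on hypercontractivity. For kinetic equations with a confining potential, see \cite{Wan} and the space-time logarithmic Sobolev inequality of \cite{LiLu}.

\subsection{Difficulties and strategy of the proof}
Since $\cG$ is integrable, it is of size $1/t$ on most of $[0,t]$. In two dimensions, Trudinger's inequality then makes the set where $\rho$ is far from $1$ exponentially small. But a small set can still carry all the kinetic energy, and there is no weighted Poincar\'e inequality to prevent this.

We rule it out dynamically. At each scale $a$ we test the momentum equation with a truncated Morawetz field $x/\sqrt{a^2+|x|^2}$, convolved with the squared oscillation of $\chi_V$ at that scale. Fluid that is dense and slow changes slowly. With the choice $V=a^{-1/2}$, this gives the test field a small time derivative and gains a power of $a$. Monotonicity of $\chi_V$ in $V$ then lets us sum over scales.

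For existence we need both the BD bound and the energy inequality from almost every time. We add mass diffusion, as in the two-velocity formulation of \cite{BDZ}, and confine the density between two obstacles. The reaction of the obstacles has a good sign in both entropies.

\subsection{Organization of the paper}
Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S2}, \ref{S3} and \ref{S4}. Section \ref{S5} proves Proposition \ref{P4}.

\section{Conditional relaxation}\label{S2}

In this section we use only (i), (ii) and (iv). We modify $\cE$ on a null set to make it nonincreasing and right-continuous. Fix $I=[t_0,t_0+L]\subset[0,t_*)$ with $L\ge1$, and put $e=\cE(t_0)$. Then
\[
\cE\le e\ \text{ on }I,\qquad\int_I\cD\le e .
\]
\emph{Constants never depend on $I$.} Our aim is to bound $\int_I\cE$ by $Ce$.

\subsection{Elementary bounds}
The function $\rho_\e$ is bounded above and below. Also $F=\int_{\R^d}\mathcal J\,{\rm d}v$ with $\mathcal J=\sigma\nabla_vf+(v-u_\e^\e)f$. Hence, by Cauchy--Schwarz,
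\begin{equation}\label{F}
\|F\|_1+\|F_\e\|_{C^1}\le C\Dd^{1/2},\qquad\|u_\e^\e-c\|_\infty^2\le C\int\rho|u-c|^2\quad(c\in\R^d).
\end{equation}
Let $\bar m=\int\rho u$. As the total momentum vanishes, $-2\bar m=\int F+\iint(u_\e^\e-\bar m)f$. Moreover $K=|\bar m|^2+\int\rho|u-\bar m|^2$, and $c=\bar m$ minimizes $\int\rho|u-c|^2$. Therefore
\begin{equation}\label{K}
K\le C\Dd+C\int\rho|u-c|^2\qquad\text{for every }c\in\R^d .
\end{equation}
For a test field $\psi$, the momentum equation gives
\begin{equation}\label{test}
\int_I\!\int(\rho u\otimes u+\rho^\gamma\Id):\nabla\psi=\Big[\int\rho u\cdot\psi\Big]_{t_0}^{t_0+L}+\int_I\!\int\big(\bS:\nabla\psi-\rho u\cdot\pa_t\psi-\rho F_\e\cdot\psi\big).
\end{equation}
Endpoint values are taken as limits along admissible times. We also have
\begin{equation}\label{vis}
\Big|\int\bS:\nabla\psi\Big|\le C\Dv^{1/2}\|\rho^{\alpha/2}\nabla\psi\|_2 .
\end{equation}

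\subsection{The kinetic entropy}
\begin{lemma}\label{Lkin}
We have $\int_IH\le Ce+C\int_IK$.
\end{lemma}
\begin{proof}
If $\sigma=0$, then $H\le C(\Dd+K)$ by \eqref{F}. Let $\sigma>0$. Let $\mathsf P_t$ be the Markov semigroup generated by $\mathsf L=v\cdot\nabla_x+\sigma\Delta_v-v\cdot\nabla_v$. It preserves $\mu$.

\emph{Step 1. There is $\tau>0$ with $\|\mathsf P_\tau\|_{L^2(\mu)\to L^4(\mu)}\le1$.}
The velocity $V_t$ of the process is an Ornstein--Uhlenbeck process, and its position is $X_t=x+v-V_t+\sqrt{2\sigma}W_t$. Given $V_t$, the position is Gaussian with covariance $(2\sigma t-4\sigma\tanh\frac t2)\Id$. Thus the transition density $p_t$ relative to $\mu$ is the product of two factors:
\begin{itemize}
\item a periodized Gaussian, which tends to $1$ uniformly;
\item the Mehler kernel, which tends to $1$ pointwise and is at most $C\exp(Ce^{-t}(|v|^2+|v'|^2))$ for $t\ge1$.
\end{itemize}
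By dominated convergence, $\|p_\tau-1\|_{L^4(\mu\otimes\mu)}\le\frac12$ for some $\tau$.

If $h$ has $\mu$-mean zero, then so does $g=\mathsf P_\tau h$, and $\|g\|_{L^4(\mu)}\le\frac12\|h\|_{L^2(\mu)}$. Using $4|g|^3\le2g^2+2g^4$, we get
\[
\|1+g\|_{L^4(\mu)}^4\le1+8\|g\|_{L^4(\mu)}^2+3\|g\|_{L^4(\mu)}^4\le\big(1+\|h\|_{L^2(\mu)}^2\big)^2=\|1+h\|_{L^2(\mu)}^4 .
\]
The claim follows by homogeneity.

\emph{Step 2. Duality.} Write the kinetic equation as $\pa_tf=\mathsf L^*f+\nabla_v\cdot(f\zeta)$, with $\zeta=(\rho_\e-1)\mathcal J/f-u_\e^\e$. Then $\iint|\zeta|^2f\le C(\Dd+K)$.

For $g\in C_c^\infty$ and $t\le t'\le t+\tau$, let $\Theta(t')=\log\mathsf P_{t+\tau-t'}e^{g/2}$. This function and its $(x,v)$-derivatives are bounded, and it solves $\pa_{t'}\Theta+\mathsf L\Theta+\sigma|\nabla_v\Theta|^2=0$. It is an allowed test function because $f$ has a finite second moment. Hence
\[
\frac{\rm d}{{\rm d}t'}\iint f\Theta=-\iint f\big(\sigma|\nabla_v\Theta|^2+\zeta\cdot\nabla_v\Theta\big)\le C(\Dd+K).
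\]
Now recall the variational formula $H/\sigma=\sup_g\big(\iint fg-\log\iint e^g\mu\big)$. Applying it to $4\Theta(t)$ and using Step 1, we find
\[
\iint f(t)\Theta(t)\le\frac{H(t)}{4\sigma}+\log\|\mathsf P_\tau e^{g/2}\|_{L^4(\mu)}\le\frac{H(t)}{4\sigma}+\frac12\log\iint e^g\mu .
\]
Since $\Theta(t+\tau)=g/2$, taking the supremum over $g$ yields
\[
H(t+\tau)\le\tfrac12H(t)+C\int_t^{t+\tau}(\Dd+K)\qquad\text{for a.e. }t .
\]
Integrate over $t\in[t_0,t_0+L-\tau]$, and bound $H$ by $e$ on the first $\tau$ units of time.
\end{proof}

\subsection{A truncated compensating functional}
Fix a smooth nondecreasing $T$ with $0\le T(r)\le r$ that vanishes near $0$, equals $r$ on $[\frac12,2]$, and is constant on $[4,\infty)$. Considering $r$ near $0$, $1$ and $\infty$, one checks that
\[
|T(r)-1|^2+r^\gamma\mathbf 1_{r\ge2}\le C\pi(r),\qquad\pi(r)\le C(r^\gamma-1)(T(r)-1).
\]
Write $T$ for $T(\rho)$, and let $\Psi=\nabla\Delta^{-1}(T-\av T)$. Since $\av T\le1$ and $\int(\rho^\gamma-1)=(\gamma-1)P$,
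\begin{equation}\label{coer}
\int\rho^\gamma\nabla\cdot\Psi=\int(\rho^\gamma-1)(T-1)+(1-\av T)(\gamma-1)P\ge cP .
\end{equation}
The Calder\'on--Zygmund inequality and the boundedness of $T$ give, for $2\le q<\infty$,
\begin{equation}\label{Psi}
\|\nabla\Psi\|_q^q\le C_q\min(1,P),\qquad\|\Psi\|_\infty\le C .
\end{equation}
Finally, by (iv), with $\Delta^{-1}$ acting on the mean-free part,
\begin{equation}\label{dPsi}
\pa_t\Psi=-\nabla\Delta^{-1}\nabla\cdot(Tu)+\nabla\Delta^{-1}\big((T-\rho T')\nabla\cdot u\big).
\end{equation}

\subsection{Completion of the proof of Theorem \ref{T1}}\label{S24}
The argument applies to any solution satisfying (i), (ii), (iv) and $u\in L^1_{\rm loc}W^{1,1}$.

Define $r\in(1,2)$ by $\frac1r=\frac12+\frac\alpha{2s}$. By \eqref{mom} there is $q\in(2,\infty)$ with $\frac1q\ge\frac1r-\frac1d$ and $\frac1p+\frac2q<1$. For $d\ge2$ the trace-free Korn inequality gives $\|\nabla u\|_r\le C\|D^0u\|_r$. For $d=1$ we have $\Dv=2\alpha\int\rho^\alpha|\pa_xu|^2$. In both cases H\"older's and Sobolev's inequalities yield
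\[
\|u-\av u\|_q^2\le C\|\nabla u\|_r^2\le C\Dv .
\]
Then \eqref{K} with $c=\av u$ gives $K\le C\cD$. Since $|\av u|^2\le2K+2\int\rho|u-\av u|^2$, we conclude that
\[
K+\|u\|_q^2+\|\nabla u\|_r^2\le C\cD .
\]

We insert $\psi=\Psi$ in \eqref{test}; this is justified by mollifying $\Psi$ in $x$. By \eqref{Psi} and \eqref{dPsi},
\[
\int\rho|u|^2|\nabla\Psi|+\int\rho|u||\pa_t\Psi|\le C\|\rho\|_p\|u\|_q\big(\|u\|_q+\|\nabla u\|_r\big)\le C\cD .
\]
Next, $\int\rho|\Psi|^2\le2\|\Psi\|_2^2+C\int_{\rho>2}\rho\le CP$. So the endpoint terms are at most $Ce$, and the force term is at most $C(\cD P)^{1/2}$.

For the viscous term let $\frac1\ell=1-\frac\alpha\gamma>0$. Then
\[
\int\rho^\alpha|\nabla\Psi|^2\le2^\alpha\|\nabla\Psi\|_2^2+\Big(\int_{\rho>2}\rho^\gamma\Big)^{\alpha/\gamma}\|\nabla\Psi\|_{2\ell}^2\le CP .
\]
By \eqref{vis} and \eqref{coer}, $\int_IP\le Ce+C\int_I(\cD+(\cD P)^{1/2})$, and thus $\int_IP\le Ce$.

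With Lemma \ref{Lkin} we obtain $L\cE(t_0+L)\le\int_I\cE\le C_*\cE(t_0)$, where we may assume $C_*\ge1$. Take $L=2C_*$ and iterate.\qed

\section{Unconditional relaxation in low dimensions}\label{S3}

From now until Section \ref{S5}, $d\le2$. We use Trudinger's inequality in the form
\begin{equation}\label{Tr}
\|g-\av g\|_q\le C\sqrt q\,\|\nabla g\|_2\qquad(2\le q<\infty).
\end{equation}
If $g$ vanishes on a set whose measure is bounded below, the mean may be omitted. In that case a bound on $\|\nabla g\|_2$ also bounds $e^{|g|}$ in every $L^q$.

\subsection{Density estimates and the Bresch--Desjardins entropy}
We allow a general mass here, for use in Section \ref{S4}.

\begin{lemma}\label{Lden}
Let $m=\int\rho\in[\frac12,M]$, $P\le M$, and $X=\|\nabla\rho^k\|_2$. The following hold with constants depending on $M$.
\begin{enumerate}
\item[(a)] $\|\rho-m\|_1\le CX$.
\item[(b)] $|\int\nabla\rho^\alpha\cdot G|\le CX(1+\cB)^{1/4}\|G\|_{C^1}$ for every vector field $G$.
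\item[(c)] If $\cB\le M$, then $\|\rho\|_q\le C_q$ for all $q<\infty$, and $\int\rho^\alpha|\nabla u|^2\le C\Dv+C\int\rho^\alpha|Au|^2$. If moreover $\alpha\le\frac12$, then $\|1/\rho\|_q\le C_q$ for all $q<\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By scaling we may take $m=1$. Then $\|(\rho-1)_+\|_1=\|(1-\rho)_+\|_1\le1$. If $|\{\rho\ge1\}|\ge\frac12$, use $(1-\rho)_+\le C(1-\rho^k)_+$ and Poincar\'e's inequality. Otherwise $y=(\rho^k-1)_+$ vanishes on half of the torus, and $(\rho-1)_+\le C(y+y^n)$ with $n=\max(1,1/k)$. By \eqref{Tr}, $\|(\rho-1)_+\|_1\le\min(1,C(X+X^n))\le CX$.

(b) We have $\|\nabla\rho^\alpha\|_1\le\frac12(m\cB)^{1/2}$, and $\rho\le2m$ on half of the torus. Thus
\begin{equation}\label{W11}
\|\rho^\alpha\|_{W^{1,1}}\le C(1+\cB)^{1/2}.
\end{equation}
Split $\rho^\alpha=\min(\rho,m)^\alpha+(\rho^\alpha-m^\alpha)_+$. For the first part, integrate by parts and use $\|\min(\rho,m)^\alpha-m^\alpha\|_1\le C\|\rho-m\|_1\le CX$. For the second,
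\[
\int_{\rho>m}|\nabla\rho^\alpha|\le CX\Big(\int_{\rho>m}\rho^{\alpha+1-\gamma}\Big)^{1/2}\le CX\|\rho^\alpha\|_1^{1/2}.
\]

(c) For $d=1$, \eqref{W11} bounds $\rho$ pointwise. For $d=2$ we have $\alpha\ge\frac12$, so $\log_+(\rho/2m)$ has a gradient bounded in $L^2$. It vanishes on half of the torus, and the positive moments follow from \eqref{Tr}.

If $\alpha\le\frac12$, argue in the same way with $\log_+(1/(4\rho))$. It vanishes on $\{\rho\ge\frac14\}$. This set carries mass at least $\frac14$, so its measure is bounded below by the $L^\gamma$ bound.

The estimate of $\nabla u$ holds pointwise when $\alpha>1-\frac1d$. In the remaining case $d=2$, $\alpha=\frac12$, the bound on $\|\nabla\log\rho\|_2$ bounds the $\mathcal A_2$ characteristic of $\sqrt\rho$; see the proof of \cite[Proposition 3.3]{CS}. Now $\nabla u$ is a Calder\'on--Zygmund transform of $D^0u$, and such transforms are bounded on $L^2(\omega)$ for $\omega\in\mathcal A_2$ \cite{CF}. Hence $\int\sqrt\rho|\nabla u|^2\le C\Dv$.
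\end{proof}

\begin{lemma}\label{Lreg}
Regular solutions with positive density are admissible, as stated in Theorem \ref{T2}.
\end{lemma}
\begin{proof}
Let $\cE_{\rm BD}=H+\frac12\int\rho|u+\nabla\phi|^2+P$, so that $\cB\le4\cE_{\rm BD}+4\cE$. The BD identity \cite[Section 3.1]{CS} reads
\[
\ddt\cE_{\rm BD}+\frac{2\alpha\gamma}{k^2}X^2+2\int\rho^\alpha|Au|^2+\Dd=2\int\nabla\rho^\alpha\cdot F_\e .
\]
By Lemma \ref{Lden}(b) and \eqref{F}, the right side is at most $\alpha\gamma k^{-2}X^2+C(1+\cE_{\rm BD})\Dd$. Since $\int_0^{t_*}\Dd\le\cE(0)$, Gr\"onwall's lemma and Lemma \ref{Lden}(c) give (iii).

The chain rule gives (iv). It also gives \eqref{ren} with
\begin{equation}\label{RV}
R_V=-\bS:\nabla\Big(\frac{\beta(\rho)}\rho\varphi_V'(u)\Big).
\end{equation}
This is supported where $\frac14\le\rho\le4$, so $\|R_V(t)\|_1\le C\cG(t)/V$.
\end{proof}

If $\alpha\le\frac12$, Lemma \ref{Lden}(c) gives \eqref{mom} with $p=s=2$, and Theorem \ref{T2} follows from Section \ref{S24}. \emph{For the rest of this section we assume $\alpha>\frac12$} and consider an admissible solution. Constants may depend on $M$. Note that $\int\rho^\alpha|Du|^2\le C\Dv$, and that $\rho$ is bounded in every $L^q$, uniformly in time.

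\subsection{The kinetic energy near vacuum}
Let
\[
\Omega(t)=\{x:\rho(t,x)\notin[\tfrac14,4]\},\qquad K_\Omega=\int_\Omega\rho|u|^2 .
\]

\begin{proposition}\label{Pkey}
There are $c_0>0$ and $J_0$ such that, for all integers $J\ge J_0$,
\[
\int_{\{t\in I:\ J\cG(t)\le c_0\}}K_\Omega\,{\rm d}t\le CL2^{-J/20}.
\]
\end{proposition}

If $d=1$, then $\|\rho^k-1\|_\infty\le\cG^{1/2}$, so $\Omega$ is empty at the times in question. Let $d=2$.

Let $P_j$ be convolution with $4^j\omega(2^jx)$, where $\omega\in C_c^\infty(B_{1/2})$ is nonnegative and has mass one. For $j\ge10$ we write $a=2^{-j}$ and define
\[
\chi_j=\chi_V\ \text{ with }V=a^{-1/2},\qquad h_j=(P_j-P_{j-1})\chi_j,\qquad g_j=h_j^2,\qquad\bar g_j(x)=a^{-2}\int_{B(x,a)}g_j .
\]

\begin{lemma}[Morawetz estimate at one scale]\label{Lmor}
We have $\int_I\int\rho|u|^2\bar g_j\le CL2^{-j/10}$.
\end{lemma}
\begin{proof}
\emph{Step 1. Bounds on $g_j$.} On the support of $\chi_j$ the density is comparable to $1$ and $|u|\le2V$. Also $|\varphi_V'|\le C/V$. Hence
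\[
\|\nabla\chi_j\|_2\le C\cG^{1/2},\qquad\|h_j\|_2\le Ca\cG^{1/2},\qquad|h_j|\le1 .
\]
For the same reason, \eqref{ren} has the form
\[
\pa_t\chi_j=\nabla\cdot G_1+G_2+R_V,\qquad\|G_1\|_2\le CV^{-1}\cG^{1/2},\qquad\|G_2\|_2\le CV\cG^{1/2}.
\]
For a weak solution we first mollify $\chi_j$ in time. This makes $R_V$ a function and replaces $\cG$ in these bounds by its mollification. The mollification is removed at the end by Fatou's lemma.

From $\pa_tg_j=2h_j\pa_th_j$ we get
\[
\|\pa_tg_j\|_1\le Ca\cG^{1/2}\big(a^{-1}V^{-1}+V\big)\cG^{1/2}+C\|R_V(t)\|_1 .
\]
With $V=a^{-1/2}$, (iii) and (v) now give
\begin{equation}\label{gj}
\|g_j\|_1\le Ca^2\cG,\qquad\|g_j\|_3\le C(a^2\cG)^{1/3},\qquad\int_I\|\pa_tg_j\|_1+\sup_I\|g_j\|_1\le Ca^{1/2}.
\end{equation}
Here the supremum is bounded by the time average plus the total variation, and we used $L\ge1$.

\emph{Step 2. The kernel.} Let $\ell=a^{9/10}$, so that $a\le\ell/2$, and put
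\[
Z(x)=\frac1a\,\frac x{\sqrt{a^2+|x|^2}}\,\varphi\Big(\frac{2x}\ell\Big).
\]
The gradient of $x/\sqrt{a^2+|x|^2}$ is symmetric and at least $a^2(a^2+|x|^2)^{-3/2}\Id$. Differentiating the cutoff costs at most $C/(a\ell)$. Thus, for $\xi\in\R^2$,
\begin{equation}\label{Z}
\xi\cdot\nabla Z(x)\xi\ge\Big(\frac c{a^2}\mathbf 1_{|x|\le a}-\frac C{a\ell}\Big)|\xi|^2 .
\end{equation}
Moreover $|Z|\le a^{-1}$ and $|\nabla Z|\le C/(a|x|)$, and both are supported in $B_\ell$. Hence
\[
\|Z\|_3\le Ca^{-1}\ell^{2/3}=Ca^{-2/5},\qquad\|\nabla Z\|_1\le C\ell/a=Ca^{-1/10}.
\]

\emph{Step 3. Testing.} Take $\psi=Z*g_j$ in \eqref{test}. By \eqref{Z}, \eqref{gj} and $K\le2M$,
\[
\int_I\!\int\rho u\otimes u:\nabla\psi\ge c\int_I\!\int\rho|u|^2\bar g_j-\frac C{a\ell}\int_Ia^2\cG\ge c\int_I\!\int\rho|u|^2\bar g_j-Ca^{1/10}.
\]
Young's inequality and \eqref{gj} give
\[
\sup_I\|\psi\|_3+\int_I\|\pa_t\psi\|_3\le Ca^{1/2-2/5}=Ca^{1/10},\qquad\|\nabla\psi\|_3\le Ca^{2/3-1/10}\cG^{1/3}.
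\]
On the other hand, the $L^q$ bounds on $\rho$ give
\[
\|\rho u\|_{3/2}+\|\rho^\gamma\|_{3/2}\le C,\qquad\|\bS\|_{3/2}+\|\rho F_\e\|_{3/2}\le C\cG^{1/2}.
\]
Since $\int_I(1+\cG)\le CL$, every other term in \eqref{test} is at most $CLa^{1/10}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pkey}]
Fix a time with $J\cG\le c_0$, and let $Q_j=P_j^2$. The kernel of $Q_J$ is bounded in $L^{J/(J-1)}$ uniformly in $J$. So \eqref{Tr} with $q=J$ gives
\[
\|Q_J\chi_J-\av{\chi_J}\|_\infty\le C(J\cG)^{1/2}.
\]
By Lemma \ref{Lden}(a) and Chebyshev's inequality,
\[
1-\av{\chi_J}\le|\{\rho\notin[\tfrac12,2]\}|+|\{\rho\ge\tfrac12,\ |u|>2^{J/2}\}|\le C\cG^{1/2}+C2^{-J}.
\]
For small $c_0$ and large $J_0$ we therefore have $Q_J\chi_J\ge\frac12$ everywhere.

Next, $Q_j-Q_{j-1}=(P_j+P_{j-1})(P_j-P_{j-1})$, so $|(Q_j-Q_{j-1})\chi_j|\le C\bar g_j^{1/2}$. The operators $Q_j$ are positive, and $\chi_{j-1}\le\chi_j\le\beta(\rho)$. Hence, for $n>J$,
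\[
Q_n\beta(\rho)\ge Q_n\chi_n\ge Q_J\chi_J+\sum_{j=J+1}^n(Q_j-Q_{j-1})\chi_j\ge\frac12-C\sum_{j>J}\bar g_j^{1/2}.
\]
As $n\to\infty$, the left side tends to $\beta(\rho)=0$ a.e.\ on $\Omega$. By Cauchy--Schwarz it follows that
\[
\mathbf 1_\Omega\le C\sum_{j>J}2^{j/20}\bar g_j\qquad\text{a.e.}
\]
Multiply by $\rho|u|^2$, integrate, and apply Lemma \ref{Lmor}.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{T2}}
\begin{lemma}\label{Lint}
If $J\ge J_0$ and $J\int_I\cG\le1$, then $\int_I\cE\le C_*e+C_*L2^{-J/20}$. The constant $C_*\ge1$ is independent of $I$ and $J$.
\end{lemma}
\begin{proof}
\emph{Step 1. The fluid kinetic energy.} For $y\in W^{1,1}(\T^d;\R^d)$ we have
\[
\|y-\av y\|_2\le C\|Dy\|_1 .
\]
Indeed, $\|y\|_2\le C\|Dy\|_1+C\|y\|_1$ for $d\le2$ by the Korn--Sobolev inequality \cite{TS}. The bound $\|y-\av y\|_1\le C\|Dy\|_1$ follows from $\Delta y=2\nabla\cdot Dy-\nabla\operatorname{tr}Dy$, since $\nabla\Delta^{-1}$ has an integrable kernel.

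Take $y=b(\rho)u$, where $b\in C_c^\infty(0,\infty)$ equals $1$ on $[\frac14,4]$. Then
\[
\|Dy\|_1^2\le C\Dv+CK\cG,\qquad|\av y|^2\le CK .
\]
Also $\int_\Omega\rho\le C\|\rho-1\|_1\le C\cG^{1/2}$. We apply \eqref{K} with $c=\av y$ and split the integral over $\Omega$ and its complement. This gives
\[
K\le C\cD+C(\cG+\cG^{1/2})K+CK_\Omega .
\]
After decreasing $c_0$, we get $K\le C\cD+CK_\Omega$ whenever $J\cG\le c_0$. The other times in $I$ have measure at most $1/c_0$, and there $K\le2e$. Proposition \ref{Pkey} now yields
\begin{equation}\label{intK}
\int_IK\le Ce+CL2^{-J/20}.
\end{equation}

\emph{Step 2. The potential energy.} Let $\Pi$ be the projection onto Fourier modes $|\xi|\le2^J$, and let $Y=1+J\cG$. If $g=\Pi g$, then $\|g\|_\infty\le C2^J\|g\|_2$, so $\|g\|_{2J/(J-2)}\le C\|g\|_2$ by interpolation. By \eqref{Tr}, $\|\rho^k\|_{2J}\le CY^{1/2}$. We also have $\rho^{\alpha/2}\le1+\rho^k$ and $\rho^{1/2}\le1+\rho^{2k}$. Hence, by H\"older's inequality,
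\begin{equation}\label{wt}
\|\rho^{\alpha/2}g\|_2\le CY^{1/2}\|g\|_2,\qquad\|\rho^{1/2}g\|_2\le CY\|g\|_2 .
\end{equation}

We insert $\psi=\Pi\Psi$ in \eqref{test}. Note that $\|\nabla T\|_2\le C\cG^{1/2}$ and $\|\psi\|_4\le C\|\nabla\psi\|_2\le CP^{1/2}$. The terms are estimated as follows.
\begin{itemize}
\item By \eqref{coer}, $\int\rho^\gamma\nabla\cdot\psi\ge cP-\|\rho^\gamma\|_2\|T-\Pi T\|_2\ge cP-C2^{-J}\cG^{1/2}$.
\item Cauchy--Schwarz on Fourier coefficients gives $\|\nabla\psi\|_\infty\le C\sqrt J\|\nabla T\|_2\le CY$. So the convective term is at most $CKY$.
\item We have $\|Tu\|_2\le CK^{1/2}$ and $\|(T-\rho T')\nabla\cdot u\|_2\le C\cD^{1/2}$. Apply \eqref{wt} to the first part of \eqref{dPsi}, and $H^1\subset L^4$ to the second. This gives $\int\rho|u||\pa_t\psi|\le CKY+C(K\cD)^{1/2}$.
\item By \eqref{vis} and \eqref{wt}, the viscous term is at most $C(\cD YP)^{1/2}\le C(\cD P)^{1/2}+C\cD+CeJ\cG$.
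\item The force term is at most $C(\cD P)^{1/2}$, and the endpoint terms are at most $Ce$.
\end{itemize}
Since $J\int_I\cG\le1$, we have $\int_IKY\le\int_IK+2e$. Therefore
\[
\int_IP\le Ce+C\int_IK+CL2^{-J}.
\]
Combine this with \eqref{intK} and Lemma \ref{Lkin}.
\end{proof}

Set $L=2C_*$. Given $t<t_*$, let $n=\lfloor t/L\rfloor$ and $J=\lfloor n/(2M)\rfloor$. We may assume $J\ge J_0$, since otherwise $t$ is bounded.

By (iii), at most $JM\le n/2$ of the intervals $[iL,(i+1)L]$, $0\le i<n$, violate the hypothesis of Lemma \ref{Lint}. On those intervals $\cE$ does not increase. On each of the others,
\[
\cE((i+1)L)\le\tfrac12\cE(iL)+C_*2^{-J/20}.
\]
Hence $\cE(t)\le2^{-n/2}M+2C_*2^{-J/20}\le Ce^{-\lambda t}$.\qed

\section{Construction of admissible weak solutions}\label{S4}

Space-time norms in this section are taken over bounded time intervals unless stated otherwise.

\subsection{The linear kinetic equation}\label{S41}
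Suppose that $\rho_\e$ and $(\rho u)_\e$ are given, smooth in $x$ uniformly in $t$, with $\rho_\e\ge c>0$. We solve the kinetic equation by taking for $f$ the law of
\[
{\rm d}X=V\,{\rm d}t,\qquad{\rm d}V=\big((\rho u)_\e(t,X)-\rho_\e(t,X)V\big){\rm d}t+\sqrt{2\sigma\rho_\e(t,X)}\,{\rm d}W .
\]
The coefficients are locally Lipschitz with linear growth. We use two standard consequences.

First, if the coefficients satisfy uniform bounds of the above kind and converge in $L^2C^1$, then $f$ converges together with its first moments. In particular $F_\e$ converges in $L^2C^1$.

Second, for all $t_0<t_1$,
\begin{equation}\label{kin}
H(t_1)+\int_{t_0}^{t_1}\Dd\le H(t_0)-\int_{t_0}^{t_1}\!\!\int\rho u\cdot F_\e .
\end{equation}
For smooth, rapidly decaying data this is an identity. In general it follows by approximating $f(t_0)$ and using the Markov property and lower semicontinuity.

\subsection{An obstacle approximation}
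For small $\kappa>0$ let $\nu(\rho)=\rho^\alpha+\kappa\rho$ and $\phi_\kappa'=2\nu'/\rho$. Define
\[
z=\nabla\phi_\kappa(\rho),\qquad U=u-\kappa z,\qquad D_t=\pa_t+U\cdot\nabla,
\]
\[
\bS_\kappa(y)=2\nu Dy+2(\rho\nu'-\nu)(\nabla\cdot y)\Id,\qquad\cQ(y)=\int\bS_\kappa(y):\nabla y .
\]
The form $\cQ$ is nonnegative, and $\cQ(u)=\Dv+2\kappa\int\rho|Du|^2$. We couple the kinetic equation to
\begin{equation}\label{app}
\begin{aligned}
&\pa_t\rho+\nabla\cdot(\rho u)-2\kappa\Delta\nu(\rho)=\Gamma,\qquad\kappa^2\le\rho\le\kappa^{-1},\\
&\rho D_tu+\nabla\rho^\gamma=\nabla\cdot\bS_\kappa(u)+\rho F_\e-\Gamma_+u .
\end{aligned}
\end{equation}
Here $\Gamma=\Gamma_+-\Gamma_-$ with $\Gamma_\pm\ge0$. We require $\Gamma_+$ to vanish off $\{\rho=\kappa^2\}$ and $\Gamma_-$ to vanish off $\{\rho=\kappa^{-1}\}$. Equivalently, \eqref{app} can be written as
\begin{equation}\label{cons}
\pa_t\rho+\nabla\cdot(\rho U)=\Gamma,\qquad\pa_t(\rho u)+\nabla\cdot(\rho u\otimes U)+\nabla\rho^\gamma=\nabla\cdot\bS_\kappa(u)+\rho F_\e-\Gamma_-u .
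\end{equation}

With $\delta=1/|\log\kappa|$, the data are $f_0$, $\max(\delta,\min(\rho_0,1/\delta))$ and $u_0\mathbf 1_{\delta\le\rho_0\le1/\delta}$. As $\kappa\to0$, their mass and energy converge to those of the given data, and $\int\rho|z|^2\le C\cB(0)$ at $t=0$.

\begin{lemma}\label{Lapp}
This problem has a global solution with $u,z\in L^\infty L^2\cap L^2H^1$ and $\pa_t\rho,\Gamma\in L^2L^2$.
\end{lemma}
\begin{proof}
We seek $u$ among trigonometric polynomials of degree at most $n$, project the momentum equation, and smooth the data. Let $\eta_n^\pm$ be smooth cutoffs with values in $[0,1]$. Here $\eta_n^+$ equals $1$ at $\kappa^2$, $\eta_n^-$ equals $1$ at $\kappa^{-1}$, and each is supported within $1/n$ of that point. At this level we set
\[
\Gamma_\pm=\eta_n^\pm(\rho)\,\rho\,(\nabla\cdot u)_\pm .
\]
Then the constants $\kappa^2$ and $\kappa^{-1}$ are a subsolution and a supersolution of the density equation. So, for given $u$, this equation is uniformly parabolic, and it has a unique strong solution between the obstacles, depending continuously on $u$ \cite{LSU}. Section \ref{S41} gives $f$. The momentum equation is an ODE system with invertible mass matrix. Schauder's theorem therefore gives a local solution.

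Testing with $u$, and using $\pi'(\rho)\Gamma\le0$, we obtain
\begin{equation}\label{enk}
\ddt\big(\tfrac12K+P\big)+\cQ(u)+\kappa\int\nabla\rho^\gamma\cdot z+\int\big(\tfrac12|u|^2+|\pi'(\rho)|\big)|\Gamma|=\int\rho u\cdot F_\e .
\end{equation}
With \eqref{kin}, this makes the solution global. It also bounds $u$ in $L^\infty L^2\cap L^2H^1\subset L^4L^4$, and hence $\Gamma_\pm$ in $L^2L^2$, uniformly in $n$.

The function $y=\nu(\rho)$ solves
\[
\pa_ty-2\kappa\nu'\Delta y=-u\cdot\nabla y+\nu'(\Gamma-\rho\nabla\cdot u).
\]
Test with $-\Delta y$ and use $\|\nabla y\|_4^2\le C\|y\|_\infty\|\Delta y\|_2$. This gives
\[
\ddt\|\nabla y\|_2^2+c_\kappa\|\Delta y\|_2^2\le C_\kappa\big(\|u\|_4^4+\|\nabla u\|_2^2\big).
\]
So $z$ and $\pa_t\rho$ are bounded in the asserted spaces, and a subsequence of $\rho$ converges in $L^2H^1$ and a.e.

By \eqref{cons}, the projection of $\rho u$ has a time derivative bounded in $L^2H^{-2}$. It therefore converges in $L^2H^{-1}$. Pairing it with $u$ shows that $\int\!\!\int\rho|u|^2$ converges, so $u$ converges strongly in $L^2L^2$. We can now pass to the limit in \eqref{cons} and in the kinetic equation. The weak limits of $\Gamma_\pm$ vanish off the obstacles because $\rho$ converges a.e.
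\end{proof}

These solutions are regular enough for the chain rule. Let $\mathcal V=L^2H^1\cap L^4L^4$. Then $u,z\in\mathcal V$ and $\nabla\rho\in L^4L^4$, so $\mathcal V$ is stable under multiplication by smooth functions of $\rho$. The equations give $\pa_tu,\pa_tz\in\mathcal V'$. Mollification in $x$ thus justifies the chain rule for $b(\rho)G(u,z)$ whenever $b$ and $G$ are smooth and $G$ has bounded Hessian. In particular, \eqref{enk} holds.

The Sobolev regularity of $\rho$ and $z$ also implies that, a.e.\ on the contact set $\{\rho=\kappa^2\}\cup\{\rho=\kappa^{-1}\}$,
\begin{equation}\label{contact}
\pa_t\rho=0,\qquad z=0,\qquad\nabla z=0,\qquad\text{and hence}\qquad\Gamma=\rho\nabla\cdot u .
\end{equation}

\subsection{Uniform estimates}
By \eqref{kin} and \eqref{enk}, $\cE$ is bounded and all the dissipation terms are integrable on $(0,\infty)$, uniformly in $\kappa$. Together with \eqref{contact}, this gives
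\begin{equation}\label{Gam}
\int_0^\infty\!\!\int\Gamma_-\le\frac C{\pi'(1/\kappa)},\qquad\int_0^\infty\!\!\int\Gamma_-|u|^2\le C,\qquad\int_0^\infty\!\!\int\Gamma_+^2\le\kappa^2\int_0^\infty\!\!\int\rho|\nabla\cdot u|^2\le C\kappa .
\end{equation}
So for small $\kappa$ the mass stays in $[\frac12,C]$. Hence \eqref{F} and Lemma \ref{Lden} apply.

\begin{lemma}
Uniformly in $\kappa$,
\begin{equation}\label{unif}
\sup_{t\ge0}\int\rho|z|^2+\int_0^\infty\Big(\cG+\kappa\int\rho|\nabla u|^2\Big)\le C .
\end{equation}
Moreover, for every $t_1<\infty$,
\begin{equation}\label{UI}
\lim_{R\to\infty}\ \sup_\kappa\ \sup_{t\le t_1}\int_{|u|>R}\rho|u|^2=0 .
\end{equation}
\end{lemma}
\begin{proof}
Take the gradient of $D_t\phi_\kappa=-2\nu'\nabla\cdot U+\phi_\kappa'\Gamma$ and multiply by $\rho$. Since $\rho z=2\nabla\nu$ and $AU=Au$, the result is
\[
\rho D_tz=-\nabla\cdot\bS_\kappa(U)+\nabla\cdot(2\nu Au)+\rho\nabla(\phi_\kappa'\Gamma).
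\]
Therefore $w=u+z$ satisfies
\[
\rho D_tw+\nabla\rho^\gamma=\kappa\nabla\cdot\bS_\kappa(z)+\nabla\cdot(2\nu Au)+\rho F_\e-\Gamma_+u+\rho\nabla(\phi_\kappa'\Gamma).
\]
We test with $w$. By \eqref{contact}, the terms containing $\Gamma$ contribute
\[
\int\Big(\tfrac12\Gamma|w|^2-\Gamma_+u\cdot w-\phi_\kappa'\Gamma\,\nabla\cdot(\rho w)+\pi'\Gamma\Big)=-\int\Big(\tfrac12|\Gamma||u|^2+\phi_\kappa'\Gamma^2+|\pi'\Gamma|\Big)\le0 .
\]
Also $\int\bS_\kappa(z):\nabla w\ge-\frac14\cQ(u)$. Thus
\[
\ddt\Big(\frac12\int\rho|w|^2+P\Big)+c\|\nabla\rho^k\|_2^2+2\int\nu|Au|^2\le\frac\kappa4\cQ(u)+\int\rho u\cdot F_\e+2\int\nabla\nu\cdot F_\e .
\]
Add \eqref{kin}. The part $\rho^\alpha$ of $\nu$ in the last term is estimated by Lemma \ref{Lden}(b). The part $\kappa\rho$ is estimated by integration by parts and Lemma \ref{Lden}(a). Since $\cB\le\int\rho|z|^2$, the Gr\"onwall argument of Lemma \ref{Lreg} gives \eqref{unif}. In particular, $\rho$ is bounded in every $L^\infty L^q$, $q<\infty$.

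For \eqref{UI} we use a truncated form of the Mellet--Vasseur estimate \cite{MV}. For large $R$, choose a smooth nondecreasing $h$ with $h=0$ on $[0,R]$, $h=1$ on $[R^2,\infty)$ and $rh'(r)\le2/\log R$. The function $G(\xi)=\int_0^{|\xi|}rh(r)\,{\rm d}r$ is convex, and its Hessian is $h(|\xi|)\Id+O(1/\log R)$. By convexity, $\Gamma G(u)-\Gamma_+u\cdot G'(u)\le0$. Since $\bS_\kappa(u):\nabla u\ge0$, we get
\[
\ddt\int\rho G(u)\le\frac C{\log R}\int\nu|\nabla u|^2+C\cG^{1/2}\Big(\int_{|u|>R}\rho^{2\gamma-\alpha}\Big)^{1/2}+\frac KR\|F_\e\|_\infty .
\]
We have $\int_{|u|>R}\rho\le K/R^2$ and $2\gamma-\alpha>0$. By H\"older's inequality, the integral in parentheses therefore tends to $0$ uniformly as $R\to\infty$. This is the only use of $\alpha<2\gamma$.

At $t=0$, $\int\rho G(u)\le\int_{|u_0|>R}\rho_0|u_0|^2\to0$. Finally, $G(\xi)\ge|\xi|^2/4$ for $|\xi|\ge2R^2$, which proves \eqref{UI}.
\end{proof}

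\subsection{Passage to the limit}
We restore the index $\kappa$ and pass to subsequences as $\kappa\to0$.

\emph{The density.} By \eqref{W11} and the $L^q$ bounds, spatial translations of $\rho_\kappa$ are uniformly continuous in $L^1$. By \eqref{cons} and \eqref{Gam}, $\pa_t\rho_\kappa$ is bounded in $L^1W^{-1,1}$. Hence $\rho_\kappa\to\rho$ a.e.\ and in every $L^qL^q$, $q<\infty$ \cite{Sim}.

\emph{The velocity.} Let $b\in C_c^\infty(0,\infty)$ and $G\in C_c^\infty(\R^d)$. For small $\kappa$, $b$ vanishes near both obstacles. The chain rule then gives \eqref{ren} and \eqref{RV} for the approximate solution, with $(b,G,\bS_\kappa)$ in place of $(\beta,\varphi_V,\bS)$, and with the additional terms
\[
\kappa z\cdot\nabla\big(b(\rho)G(u)\big)+\kappa\rho b'(\rho)G(u)\nabla\cdot z .
\]
After an integration by parts, \eqref{unif} shows that these are $O(\kappa)$ in $L^1W^{-1,1}$. Thus $b(\rho_\kappa)G(u_\kappa)$ is bounded in $L^2H^1$, and its time derivative is bounded in $L^1W^{-1,1}$. It is therefore compact in $L^2L^2$.

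Choose $G(\xi)=\xi_i\varphi_R(\xi)$ and let $R\to\infty$. By the energy bound, $b(\rho_\kappa)u_\kappa$ is compact in $L^1L^1$. So $u_\kappa$ converges a.e.\ on $\{\rho>0\}$ to some $u$. With \eqref{UI}, this gives
\begin{equation}\label{strong}
\sqrt{\rho_\kappa}\,u_\kappa\to\sqrt\rho\,u\qquad\text{in }L^2L^2 .
\end{equation}
On $\{\rho>0\}$ we define $\rho^{\alpha/2}\nabla u$ as the weak $L^2L^2$ limit of $\rho_\kappa^{\alpha/2}\nabla u_\kappa$. The product formula in (i) passes to the limit by \eqref{strong}. If $\alpha\le\frac12$, the negative moments in Lemma \ref{Lden}(c) give $\rho>0$ a.e.\ and bound $u_\kappa$ in $L^2W^{1,3/2}$.

\emph{The equations.} By \eqref{Gam} and \eqref{unif}, the terms $\Gamma$, $\Gamma_-u$, $\kappa\rho z$, $\kappa\rho u\otimes z$ and $\kappa\rho\nabla u$ tend to $0$ in $L^1L^1$. The stress is a product of the strongly convergent $\rho_\kappa^{\alpha/2}$ and a weakly convergent factor. The convective term converges by \eqref{strong}. The coefficients of the kinetic equation converge in $L^2C^1$, so Section \ref{S41} applies to $f_\kappa$ and the force. This proves (i).

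The same product structure gives (iv) and \eqref{ren}. The remainders \eqref{RV} are bounded by $C/V$ in $L^1((0,\infty)\times\T^d)$. Their weak limit is the measure $R_V$ required in (v).

\emph{The inequalities.} By \eqref{strong}, $\frac12K+P$ converges for a.e.\ $t$, and it converges at $t=0$ by construction. Lower semicontinuity in \eqref{enk} gives, between any two such times,
\[
\big[\tfrac12K+P\big]_{t_0}^{t_1}+\int_{t_0}^{t_1}\Dv\le\int_{t_0}^{t_1}\!\!\int\rho u\cdot F_\e .
\]
The limit $f$ is the solution from Section \ref{S41} with the limiting coefficients, so it satisfies \eqref{kin}. Adding the two inequalities yields (ii). Finally, (iii) follows from (ii), \eqref{unif} and lower semicontinuity. This proves Theorem \ref{T3}.\qed

\section{An obstruction in higher dimensions}\label{S5}

\begin{proof}[Proof of Proposition \ref{P4}]
Let $\ell=\Lambda^{-3\alpha}$ and $\rho_0=m^{-1}(1+\Lambda\varphi(x/\ell))$, where $m=1+O(\Lambda\ell^d)$ normalizes the mass. Take $u_0=0$. Take $f_0=\mu$ if $\sigma>0$, and $f_0={\rm d}x\otimes\delta_0$ if $\sigma=0$. Since $\alpha>1$ and $d\ge3$,
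\[
\cE(0)\le C\Lambda^\gamma\ell^d\to0,\qquad\cB(0)\le C\Lambda^{2\alpha}\ell^{d-2}\to0 .
\]
Let $b(r)=\beta(r/\Lambda)^2$ and $y(t)=\int b(\rho)$, so that $y(0)\ge c\ell^d$. We have $|b-rb'|\le C\sqrt b$, and $r$ is comparable to $\Lambda$ on the support of $b$. Also $\int\rho^\alpha|\nabla\cdot u|^2\le C\Dv$. Hence (iv) gives
\[
|y'|\le C\Lambda^{-\alpha/2}\Dv^{1/2}\sqrt y .
\]
By (ii) and Cauchy--Schwarz in time,
\[
\sqrt{y(t)}\ge\sqrt{y(0)}-C\big(t\Lambda^{\gamma-\alpha}\ell^d\big)^{1/2}.
\]
So $y(t)\ge c\ell^d$ for $t\le c\Lambda^{\alpha-\gamma}$, after decreasing $c$. At these times
\[
\cE\ge P\ge c\Lambda^\gamma y\ge c\Lambda^{\gamma-3\alpha d}.\qedhere
\]
\end{proof}

\end{document}
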